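\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title[Conic bundles and a diagonal degeneration]{On stable irrationality of conic bundles of bidegree $(2,n)$ and a diagonal degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of B\"ohning and Graf von Bothmer that very general hypersurfaces of bidegree $(2,n)$, $n\ge 2$, in $\PP^2\times\PP^2$ fail to be stably rational. One diagonal equation serves as the degeneration for all $n$. The proof uses textbook facts on quaternion algebras, Hensel's lemma and a Newton polygon. It needs no Chow groups, resolution of singularities, deformation theory or computer algebra, and no specialization theorem is assumed.
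\end{abstract}

\maketitle

\section{Introduction, earlier proofs and prerequisites}\label{sIntroduction}

The ground field is $\CC$. Let $f(x,y,z;u,v,w)$ be a form of degree $2$ in $x,y,z$ and of degree $n$ in $u,v,w$. It defines a hypersurface
\[
H_{2,n}\subset \PP^2_{(x:y:z)}\times\PP^2_{(u:v:w)},
\]
which for general $f$ is a conic bundle over the second factor. Our aim is a simple proof of the main result of \cite{BB18}.

\begin{theorem}\label{tMain}
Let $n\ge 2$. Then a very general $H_{2,n}$ is not stably rational. More precisely, $H_{2,n}$ is not stably rational whenever the coefficients of $f$ are algebraically independent over $\QQ$.
\end{theorem}

Let us first recall how this has been proved so far. B\"ohning and Graf von Bothmer use the degeneration method of Voisin \cite{Voi15} and Colliot-Th\'el\`ene--Pirutka \cite{CT-P16}, together with the criterion of Artin and Mumford \cite{AM72}. They construct two suitable degenerations for $n=2$, each with the help of a computer. They reach arbitrary $n$ by an induction, communicated by Z.~Tian, which rests on \cite[Lemma 2.4]{To16}. The case $n=2$ is also obtained in \cite[\S 8.2]{HT19} from the deformation theory of \cite{HKT16}, and in \cite{ABBB21} from Brauer groups in characteristic $2$. The cases $n\ge 3$ are obtained in \cite{AO18} from differential forms on a resolution in characteristic $2$. Other inductions are given in \cite[\S 4.3]{NO20}, by the motivic volume, and in \cite{FL26}, by cycle-theoretic methods; for these threefolds both take the case $n=2$ as input.

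\medskip

We also argue by degeneration. Put
\begin{equation}\label{fG}
\begin{aligned}
D&=u^2+v^2+w^2-2uv-2uw-2vw,\\
G&=(u+v)w\,x^2+uv\,y^2+D\,z^2 .
\end{aligned}
\end{equation}
Our central fiber is the hypersurface of bidegree $(2,n)$
\[
Y=\{w^{n-2}G=0\}\subset\PP^2\times\PP^2 .
\]
It is reducible for $n\ge3$ and nonreduced for $n\ge 4$, which does no harm. The proof has two steps.

\begin{itemize}
\item[Step 1.] To each point of $Y$ over a field $F\supset \CC$ we attach a class in $\Br(F)$. We show that this class is constant along rational curves, and nonzero at the generic point $\xi$ of $\{G=0\}$. Hence no chain of rational curves over $\CC(\xi)$ joins $\xi$ to a complex point.
\item[Step 2.] If $H_{2,n}$ were stably rational, a straight line in affine space would degenerate to such a chain.
\end{itemize}

Several ideas in this plan come from earlier work. The threefold $\{G=0\}$ is the hyperplane section $x'=x$ of the fourfold
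\[
uw\,x^2+vw\,x'^2+uv\,y^2+D\,z^2=0
\]
of Hassett, Pirutka and Tschinkel \cite[Example 8]{HPT18}. The Brauer class is theirs, and Lemma \ref{lLocal} is a version of their local computation \cite[Prop.~11]{HPT18}, as presented in \cite[\S 3]{CT18a}. The treatment of Artin--Mumford type examples by symbols and residues goes back to \cite{CT-O89}. Schreieder \cite{Sch19} discovered that the vanishing of such a class over the bad locus makes an explicit resolution unnecessary, and in \cite{Sch18} he raises degrees by inserting powers of a coordinate. Reducible central fibers appear in \cite{To16}. The use of chains of rational curves (R-equivalence) in place of zero-cycles was proposed in \cite[Rem.~1.19]{CT-P16} and developed by Colliot-Th\'el\`ene in \cite{CT18a}, \cite{CT18b}. His account \cite{CT18a} of the fourfold above is the argument closest to ours.

The simplifications made here are the following.

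\begin{itemize}
\item[(a)] The class of \cite{HPT18} survives on the section \eqref{fG}, as two residues show. This replaces the construction of Prym curves and of conic bundles realizing them.
\item[(b)] We evaluate the class at every point of $Y$ itself, declaring it to be zero over the triangle $uvw=0$. Thus not even the existence of a resolution is needed. The factor $w^{n-2}$ then costs nothing, and there is no induction on $n$.
\item[(c)] The one specialization statement that remains has a proof of a few lines, which we include.
\end{itemize}

\medskip

We now list what is taken for granted about Brauer groups. The fields involved all contain $\CC$, so $-1$ is a square. For $a,b\in F^*$ the class $(a,b)\in\Br(F)$ of the quaternion algebra has order at most $2$ and depends only on $a$ and $b$ modulo squares. It vanishes if and only if the diagonal quadratic form $\langle a,b,ab,1\rangle$ is isotropic over $F$. The class of the smooth conic $ax^2+by^2+cz^2=0$ is $(ab,bc)$. If $\nu$ is a discrete valuation of $F$, trivial on $\CC$, with residue field $\kappa$, then the residue
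\[
\partial_\nu(a,b)=\overline{a^{\nu(b)}/b^{\nu(a)}}\in\kappa^*/\kappa^{*2}
\]
depends only on the Brauer class $(a,b)$, and is unchanged by completion at $\nu$. These facts can be found in \cite{GS06}, as can the following three (see \S 6.3, \S 6.4 and \S 5.4 there).

\begin{theorem}\label{tClassical}
Let $F\supset\CC$ be a field.
\begin{enumerate}
\item The map $\Br(F)\to\Br(F((\pi)))$ is injective.
\item \emph{(Faddeev)} A quaternion class over $F(T)$ with trivial residue at every closed point of $\PP^1_F$ comes from $\Br(F)$.
\item \emph{(Witt)} For a smooth conic $C$ over $F$, the kernel of $\Br(F)\to\Br(F(C))$ is generated by the class of $C$.
\end{enumerate}
\end{theorem}

Finally, a point $P$ of a projective space over $F((\pi))$ has a \emph{reduction} $\bar P$ over $F$: scale the coordinates so that they lie in $F[[\pi]]$ and one of them is a unit, and set $\pi=0$. In $\PP^2\times\PP^2$ we do this in each factor, which is compatible with the Segre embedding.

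Section \ref{sDiagonal} carries out Step 1. Section \ref{sProof} carries out Step 2 and proves Theorem \ref{tMain}.

\section{A Brauer class on the diagonal degeneration}\label{sDiagonal}

In this section we deal only with the central fiber $Y$.

\begin{definition}\label{dAlpha}
For a field $F\supset\CC$ and $P=((x:y:z),(u:v:w))\in Y(F)$, define $\alpha(P)\in\Br(F)$ by
\[
\alpha(P)=
\begin{cases}
(uw,vw) & \text{if } uvw\neq0,\\
0 & \text{if } uvw=0.
\end{cases}
\]
\end{definition}

This does not depend on the scaling of $(u,v,w)$, and it commutes with field extensions. In particular $\alpha(P)=0$ if $P$ comes from $Y(\CC)$. The next lemma says that the two cases of the definition fit together.

\begin{lemma}\label{lLocal}
Let $E\supset\CC$ be a field and let $P\in Y(E((\pi)))$ have reduction $\bar P\in Y(E)$. Then $\alpha(P)$ is the image of $\alpha(\bar P)$ in $\Br(E((\pi)))$.
\end{lemma}

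\begin{proof}
Scale $u,v,w$ so that they lie in $E[[\pi]]$ and one of them is a unit. If $uvw=0$, both classes vanish. If $uvw$ is a unit, the assertion holds because every unit of $E[[\pi]]$ is its constant term times a square.

Suppose then that $uvw\ne0$ and $\bar u\bar v\bar w=0$. We have to show that $\alpha(P)=0$, that is, that
\[
q=\langle uw,vw,uv,1\rangle
\]
is isotropic over $E((\pi))$. Since $w\neq0$ we have $G(P)=0$, so $(x,x,y,z)$ is a nontrivial zero of
\[
q'=\langle uw,vw,uv,D\rangle .
\]
From now on we use only that $q'$ has a nontrivial zero. Permuting $u,v,w$ merely permutes the entries of $q$ and of $q'$, so we may assume $\bar w=0$. Then $\bar D=(\bar u-\bar v)^2$.

If $\bar u\ne\bar v$, then $D$ is a nonzero square, so $q\simeq q'$ is isotropic. If $\bar u=\bar v$, this common value is nonzero, so $uv$ is a square and the subform $\langle uv,1\rangle$ of $q$ is isotropic.
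\end{proof}

\begin{proposition}\label{pConstant}
Let $F\supset\CC$ be a field and $\psi\colon\PP^1_F\to Y_F$ an $F$-morphism. Then $\alpha(\psi(p))\in\Br(F)$ is the same for all $p\in\PP^1(F)$.
\end{proposition}

\begin{proof}
Regard $\psi$ as a point $P\in Y(F(T))$. Let $p$ be a closed point of $\PP^1_F$ with residue field $E$. The completion of $F(T)$ at $p$ is $E((\pi))$, and over this field $P$ has reduction $\psi(p)\in Y(E)$. By Lemma \ref{lLocal},
\begin{equation}\label{fLocal}
\alpha(P)=\alpha(\psi(p))\quad\text{in }\Br(E((\pi))).
\end{equation}
The right hand side is zero or a symbol of two units, so $\alpha(P)$ has trivial residue at $p$. By Theorem \ref{tClassical} (2), $\alpha(P)$ comes from a class $c\in\Br(F)$. For $p\in\PP^1(F)$, equation \eqref{fLocal} and Theorem \ref{tClassical} (1) now give $\alpha(\psi(p))=c$.
\end{proof}

It remains to find a point at which $\alpha$ does not vanish. Set $w=1$, let $k=\CC(u,v)$ be the rational function field, and let $C$ be the smooth conic
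\[
(u+v)\,x^2+uv\,y^2+D(u,v,1)\,z^2=0
\]
over $k$. In the chart $z=1$, its function field $k(C)$ is the quadratic extension of the rational function field $\CC(u,v,x)$ generated by $y$. We get a point
\[
\xi=((x:y:1),(u:v:1))\in Y(k(C)).
\]

\begin{proposition}\label{pNonzero}
The class $\alpha(\xi)=(u,v)\in\Br(k(C))$ is nonzero.
\end{proposition}

\begin{proof}
The class of $C$ is $\gamma=(uv(u+v),\,uvD)$. By Theorem \ref{tClassical} (3) it suffices to show that $(u,v)$ is neither $0$ nor $\gamma$ in $\Br(k)$.

Along the line $u=0$ the residue of $(u,v)$ is $v$, which is not a square in $\CC(v)$. So $(u,v)\neq 0$. Along the line $u+v=0$ the residue of $(u,v)$ is trivial, while that of $\gamma$ is
\[
uvD\,|_{v=-u}=-u^2(4u^2+1),
\]
which is not a square in $\CC(u)$. So $(u,v)\ne\gamma$.
\end{proof}

\section{A lemma of Koll\'ar and Madore and the proof of Theorem \ref{tMain}}\label{sProof}

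Let $\Omega=\bigcup_{m\geq 1}\CC((t^{1/m}))$ be the field of Puiseux series, which is algebraically closed. We will prove the following statement about pencils through $Y$.

\begin{theorem}\label{tPencil}
Let $f$ be any form of bidegree $(2,n)$, $n\ge2$, with complex coefficients. Then
\[
X=\{w^{n-2}G+tf=0\}\subset\PP^2_\Omega\times\PP^2_\Omega
\]
is not a stably rational variety over $\Omega$.
\end{theorem}

We first deduce the main result from it.

\begin{proof}[Proof of Theorem \ref{tMain}]
Suppose the coefficients $c_i$ of $f$ are algebraically independent over $\QQ$. This excludes only countably many hypersurfaces in the space of forms, so it holds for very general $f$. The coefficients of $w^{n-2}G+tf$ are $g_i+tc_i$ with integers $g_i$. They are algebraically independent over $\QQ$ too, as one sees by putting $t=1$ in a relation. Both $\CC$ and $\Omega$ are algebraically closed of transcendence degree $2^{\aleph_0}$ over $\QQ$. Hence $c_i\mapsto g_i+tc_i$ extends to an isomorphism of fields $\CC\simeq\Omega$. Base change along it turns $H_{2,n}$ into $X$ and preserves stable rationality. So $H_{2,n}$ is not stably rational, by Theorem \ref{tPencil}.
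\end{proof}

For Theorem \ref{tPencil} we need to know that a rational curve degenerates to a chain of rational curves. This is the specialization of R-equivalence \cite{Ma}, \cite{Ko04}. In the form we need, it follows from a standard Newton polygon argument.

\begin{lemma}\label{lChain}
Let $F$ be a field, $L=F((s))$, and let $\mathcal X\subset\PP^N_{F[[s]]}$ be a closed subscheme with special fiber $\mathcal X_0$. Let $\varphi\colon\PP^1_L\to\mathcal X_L$ be an $L$-morphism. Then there are points
\[
\overline{\varphi(0)}=P_0,\ P_1,\ \dots,\ P_r=\overline{\varphi(\infty)}
\]
in $\mathcal X_0(F)$ such that any two consecutive ones are $\psi(0)$ and $\psi(\infty)$ for some $F$-morphism $\psi\colon\PP^1_F\to\mathcal X_0$.
\end{lemma}

\begin{proof}
In homogeneous coordinates write $\varphi(T)=\sum_{i=0}^d a_iT^i$, where $a_i\in L^{N+1}$ and the vectors $a_0,a_d\neq 0$ represent $\varphi(0),\varphi(\infty)$. For each $a_i\ne0$ write
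\[
a_i=s^{e_i}b_i+(\text{higher powers of } s),\qquad 0\ne b_i\in F^{N+1}.
\]
Thus $\overline{\varphi(0)}=[b_0]$ and $\overline{\varphi(\infty)}=[b_d]$. The lower convex hull of the points $(i,e_i)$ is a polygonal path from $(0,e_0)$ to $(d,e_d)$. It therefore suffices to join $[b_j]$ to $[b_l]$ whenever $(j,e_j)$ and $(l,e_l)$, $j<l$, are the ends of an edge.

Choose $\lambda,\mu\in\QQ$ such that $e_i+\lambda i\ge\mu$ for all $i$ with $a_i\neq0$, with equality exactly for the points on this edge. Let $h$ be a common denominator of $\lambda$ and $\mu$. The vector of polynomials $s^{-\mu}\varphi(s^\lambda T)$ has coefficients in $F[[s^{1/h}]]$ and satisfies the homogeneous equations of $\mathcal X$. Modulo $s^{1/h}$ it becomes
\[
\psi(T)=\sum_{e_i+\lambda i=\mu}b_iT^i=b_jT^j+\dots+b_lT^l,
\]
which consequently satisfies the equations of $\mathcal X_0$. After removing common factors, this is a morphism $\PP^1_F\to\mathcal X_0$ with $\psi(0)=[b_j]$ and $\psi(\infty)=[b_l]$.
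\end{proof}

\begin{proof}[Proof of Theorem \ref{tPencil}]
Suppose that $X$ is integral and stably rational. Then for some $e$ a dense open subset $W\subset X\times\Aff^e$ is isomorphic to an open subset of $\Aff^{e+3}$. Pick a point $(Q,a)\in W(\Omega)$. The set $W$, the isomorphism and the point are all defined over $K=\CC((s))$, where $s=t^{1/m}$ for a suitable $m$. From now on we regard $X$ and $W$ as varieties over $K$. Let $F=k(C)$ be the field of Proposition \ref{pNonzero}, and put $L=F((s))\supset K$.

\smallskip
\emph{Lifting $\xi$.} The polynomial
\[
(G+s^mf)(x,Z,1;u,v,1)\in F[[s]][Z]
\]
has the root $Z=y$ modulo $s$, and this root is simple because $2uvy\ne0$. By Hensel's lemma it lifts to a root $\tilde y\in F[[s]]$. We obtain a point
\[
P=((x:\tilde y:1),(u:v:1))\in X(L)\quad\text{with}\quad\bar P=\xi .
\]
The elements $u,v,x\in L$ are algebraically independent over $K$, since the term of lowest order in $s$ of a relation would be a relation over $\CC$. As $X$ has dimension $3$, the point $P$ lies over its generic point. So $P$ belongs to the nonempty open subset $\{p\in X\mid (p,a)\in W\}$, that is, $(P,a)\in W(L)$.

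\smallskip
\emph{Joining $P$ to $Q$.} Take the line in $\Aff^{e+3}_L$ through the images of $(P,a)$ and $(Q,a)$, carry it back to $W_L$ and project to $X_L$. Since $X$ is projective, this rational map extends to a morphism $\varphi\colon\PP^1_L\to X_L$. We choose the coordinate on $\PP^1_L$ so that $\varphi(0)=P$ and $\varphi(\infty)=Q$.

\smallskip
\emph{Degenerating.} Apply Lemma \ref{lChain} to the scheme $\mathcal X=\{w^{n-2}G+s^mf=0\}$ over $F[[s]]$, in the Segre embedding. Its special fiber is $Y_F$, so $\bar P=\xi$ and $\bar Q$ are joined by a chain of morphisms $\PP^1_F\to Y_F$. By Proposition \ref{pConstant},
\[
\alpha(\xi)=\alpha(\bar Q)\quad\text{in }\Br(F).
\]
But $Q$ is defined over $\CC((s))$, so $\bar Q\in Y(\CC)$ and $\alpha(\bar Q)=0$. This contradicts Proposition \ref{pNonzero}.
\end{proof}

\begin{remark}\label{rExplicit}
Theorem \ref{tPencil} also gives explicit examples. Let $f$ have rational coefficients and define a smooth hypersurface, and let $\tau\in\CC$ be transcendental. Then $\{w^{n-2}G+\tau f=0\}$ is smooth, because the singular members of the pencil have algebraic parameters. It is not stably rational, because there is an isomorphism $\CC\simeq\Omega$ sending $\tau$ to $t$.
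\end{remark}

\end{document}
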